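\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ot}{\otimes}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bka}[1]{\left\langle #1\right\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\Sverak}{\v Sver\'ak}

\begin{document}

\title{A Short Construction of Large Forward\\ Discretely Self-Similar Navier-Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. We give a short proof of Tsai's existence theorems for
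large forward discretely self-similar solutions of the 3D Navier-Stokes
equations, including all of their pointwise bounds. It uses neither weak
solution theory nor $\varepsilon$-regularity. Spatial decay is obtained by
evaluating the integral equation at one extremal point.

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{NS}
\pd_t u-\De u+u\cdot\nb u+\nb p=0,\qquad \div u=0,\qquad u|_{t=0}=u_0
\end{equation}
in $\R^4_+=\R^3\times(0,\infty)$. For $\mu>0$ it is invariant under
\[
u^{(\mu)}(x,t)=\mu u(\mu x,\mu^2t),\qquad u_0^{(\mu)}(x)=\mu u_0(\mu x).
\]
A field fixed by the scaling with $\mu=\la>1$ is called {\bf discretely
self-similar} with factor $\la$, or {\bf $\la$-DSS}. A field fixed by all
the scalings is {\bf self-similar}. The natural size condition on such
data is
\begin{equation}\label{data}
|u_0(x)|\le M|x|^{-1},\qquad \div u_0=0,
\end{equation}
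where $M\ge1$ may be large.

Jia and \Sverak{} \cite{JS} constructed self-similar solutions for large
data that are H\"older continuous away from the origin. Tsai \cite{Tsai}
constructed $\la$-DSS solutions with pointwise bounds when $\la$ is close
to one, and for every $\la$ when the data are axisymmetric without swirl.
Both papers obtain spatial decay from the local-in-space smoothing theorem
of \cite{JS}, which rests on uniformly local energy estimates and on
$\varepsilon$-regularity.

A second route is now available. Bradshaw and Tsai \cite{BT} construct
weak DSS solutions for all $\la$ by a Galerkin scheme. Kang, Miura and
Tsai \cite{KMT1,KMT2} show that these are regular when $\la$ is close to
one. Bradshaw and Phelps \cite{BP} prove their pointwise decay. The
regularity and decay steps again depend on $\varepsilon$-regularity and
local smoothing. For self-similar solutions, Lai, Miao and Zheng
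\cite{LMZ1} obtain decay from weighted $L^2$ estimates for the stationary
profile equation. Our purpose is to prove the theorems of \cite{Tsai}
without any of these tools.

Following \cite{LR,JS}, a {\bf local-Leray solution} of \eqref{NS} is a
field $u$ that solves the equations in distributions with some pressure
$p$, satisfies the local energy inequality of \cite{CKN}, tends to $u_0$
in $L^2_{loc}(\R^3)$ as $t\to0$, and obeys, for each $R>0$,
\begin{gather}
\esssup_{0<t<R^2}\sup_{x_0}\int_{B_R(x_0)}|u|^2dx
+\sup_{x_0}\int_0^{R^2}\!\!\int_{B_R(x_0)}|\nb u|^2dx\,dt<\infty,
\label{LL1}\\
\lim_{|x_0|\to\infty}\int_0^{R^2}\!\!\int_{B_R(x_0)}|u|^2dx\,dt=0 .
\label{LL2}
\end{gather}
Mild solutions are defined in \S2. We write $\bka z=(|z|^2+2)^{1/2}$.

\begin{theorem}[Factor close to one]\label{th1}
There is an absolute constant $c\in(0,1)$ with the following property. Let
$u_0$ be measurable and $\la$-DSS, let \eqref{data} hold, and let
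$1<\la\le 1+cM^{-12}$. Then \eqref{NS} has a $\la$-DSS local-Leray
solution $u$, smooth in $\R^4_+$, such that $u$ and $v=u-e^{t\De}u_0$
satisfy
\begin{equation}\label{est1}
|u(x,t)|\le\frac{C}{|x|+\sqrt t},\qquad
|v(x,t)|\le\frac{C\sqrt t}{|x|^2+t}
\end{equation}
with $C=C(M)$. The solution is mild in the class given by the first bound
in \eqref{est1}. If in addition
\begin{equation}\label{data2}
u_0\text{ is locally Lipschitz in }\R^3\setminus\{0\},\qquad
|\nb u_0(x)|\le M'|x|^{-2}\ \text{ a.e.},
\end{equation}
then, with $C=C(M,M')$,
\begin{equation}\label{est2}
|v(x,t)|\le\frac C{\sqrt t}\bka{\frac x{\sqrt t}}^{-3}
\log\bka{\frac x{\sqrt t}},\qquad
|\nb v(x,t)|\le\frac Ct\bka{\frac x{\sqrt t}}^{-3}.
\end{equation}
\end{theorem}

In cylindrical coordinates $r,\theta,z$, a field is {\bf axisymmetric
without swirl} if it has the form $u^r(r,z)e_r+u^z(r,z)e_z$.

\begin{theorem}[Axisymmetric data without swirl]\label{th2}
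If $u_0$ is axisymmetric without swirl, then Theorem \ref{th1} holds for
every $\la>1$, with constants independent of $\la$, and $u$ is
axisymmetric without swirl.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Tsai}. There the
data satisfy $\norm{u_0}_{C^\gamma}\le C_*$, or
$\norm{u_0}_{C^{1,\beta}}\le C_*$, on an annulus containing
$\{1\le|x|\le\la\}$. By scaling, these bounds give \eqref{data} with
$M=1+\la C_*$ and \eqref{data2} with $M'=\la^2C_*$, respectively. When
$\la<2$ we may take $M=1+2C_*$ and $M'=4C_*$. That H\"older continuity of
the data can be dispensed with is already known from \cite{BT,KMT1,BP},
and \cite{BP} also removes the logarithm in \eqref{est2} for $C^{1,\beta}$
data. Our contribution is the proof.

We apply Schaefer's theorem in the space of DSS fields bounded by a
multiple of $(|x|+\sqrt t)^{-1}$. The a priori bound takes two steps.
First, a global energy estimate gives $|u|\le A/\sqrt t$. Second, this
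bound alone forces spatial decay, however large $A$ is. To see why, take
the point with the largest value $R$ of $(|x|+\sqrt t)/\sqrt t$ at which
$u$ reaches a certain barrier, and normalize its time to $1$. At earlier
times $u$ can exceed the barrier only inside a paraboloid, which recedes
from this point at speed about $R$. The paraboloid therefore contributes
only $O(A^2R^{-1}\log 2R)$ to the integral equation, while the barrier has
height $R^{-1/2}$. This bounds $R$.

The second step, Lemma \ref{decay}, is modelled on first-contact arguments
for the maximum principle. We know of no earlier use of it for this
problem. The other ingredients are borrowed. The fixed point approach and
the type of kernel estimate in Lemma \ref{kernel} come from
\cite{JS,Tsai}. Placing the homotopy parameter in front of the
nonlinearity, which makes a uniqueness theorem for small data unnecessary,
is also done in \cite{AGKR}. The splitting of the data is Calder\'on's
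\cite{Cal}; see \cite{BSS} for $L^{3,\infty}$ data and \cite{LMZ2} for
self-similar data. The idea of finding a short interval of regularity and
spreading it by discrete self-similarity is Tsai's \cite{Tsai}. The use of
$\om^\theta/r$ goes back to \cite{Lad,UY}, and we use its five-dimensional
form as in \cite{KNSS}.

Section 2 collects kernel estimates and two classical facts. Section 3
contains the a priori estimates, and Section 4 the fixed point argument.

{\it Notation}. We write $A\lec B$ if $A\le CB$ with an absolute constant
$C$, unless other dependence is stated, and $\norm\cdot_q$ for the norm of
$L^q(\R^3)$. We set
\[
\rho=\rho(x,t)=|x|+\sqrt t,\qquad\text{so that}\qquad
\rho(x,t)\le\rho(x-y,t-s)+\rho(y,s)\quad(0\le s\le t).
\]

\section{Stokes system}

Let $P$ be the Helmholtz projection and let $S$, the Oseen tensor, be the
kernel of $e^{t\De}P$. It satisfies $|S|\lec\rho^{-3}$ and
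$|\nb S|\lec\rho^{-4}$; see e.g.\ \cite[\S3]{KNSS}. For a tensor $f$ and a
function $h\ge0$ put
\begin{align*}
(\Phi f)_i(x,t)&=\int_0^t\!\!\int_{\R^3}\pd_kS_{ij}(x-y,t-s)f_{kj}(y,s)\,dy\,ds,\\
I[h](x,t)&=\int_0^t\!\!\int_{\R^3}\rho(x-y,t-s)^{-4}h(y,s)\,dy\,ds .
\end{align*}
Then $\Phi f$ is divergence free and $|\Phi f|\lec I[|f|]$. A {\bf mild
solution} of \eqref{NS} is a solution of $u=e^{t\De}u_0-\Phi(u\ot u)$ in a
class on which $\Phi(\cdot\ot\cdot)$ is a bounded bilinear map. By the
semigroup property,
\begin{equation}\label{restart}
\Phi f(t)=e^{(t-t_0)\De}\Phi f(t_0)+\Phi(f1_{s>t_0})(t),\qquad t>t_0>0.
\end{equation}
Polar coordinates give, for $\tau>0$ and $L\ge0$,
\begin{equation}\label{tail}
\int_{\{z:\ \rho(z,\tau)\ge L\}}\rho(z,\tau)^{-4}dz\le\frac{4\pi}{\max(L,\sqrt\tau)} .
\end{equation}

\begin{lemma}\label{kernel}
Let $m\in\{1,2\}$. In $\R^4_+$ we have
\begin{gather}
e^{t\De}|x|^{-m}\lec\rho^{-m},\qquad
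I[\rho^{-2}]\lec\sqrt t\,\rho^{-2},\qquad
I[t^{-1/2}\rho^{-m}]\lec\rho^{-m},\label{K1}\\
I[\rho^{-3}]\lec\sqrt t\,\rho^{-3},\qquad
\int_0^t\!\!\int_{\R^3}\rho(x-y,t-s)^{-3}\rho(y,s)^{-3}dy\,ds
\lec t\rho^{-3}\log\frac{2\rho}{\sqrt t}.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling let $t=1$. Put $r=\rho(x,1)\ge1$, $d=\rho(x-y,1-s)$ and
$e=\rho(y,s)$, so that $d+e\ge r$. Where $e\ge r/2$ we use \eqref{tail}.
Elsewhere $d\ge r/2$ and $|y|\le e<r/2$. Hence, for $0\le s<1$,
\begin{equation}\label{slice}
\int d^{-4}e^{-m}dy\lec(1-s)^{-1/2}r^{-m}+r^{-4}r^{3-m}\lec(1-s)^{-1/2}r^{-m}.
\end{equation}
The case $s=0$ gives the first bound in \eqref{K1}, since the heat kernel
at time $1$ is $\lec(|x|+1)^{-4}$. Integrating against $ds$ and
$s^{-1/2}ds$ gives the other two.

For \eqref{K2}, note that $d\ge\max(r/2,|y|)$ where $e\le d$. Thus
\[
\iint_{e\le d}d^{-3}e^{-3}
\lec\int_0^1\Big(r^{-3}\int_{|y|<r}e^{-3}dy+\int_{|y|>r}|y|^{-6}dy\Big)ds
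\lec r^{-3}\int_0^1\log\frac{2r}{\sqrt s}\,ds\lec r^{-3}\log 2r .
\]
The region $d\le e$ is symmetric, which proves the second bound. For the
integrand $d^{-4}e^{-3}$, the region $e\le d$ contributes
$\lec r^{-4}\log2r$. The region $d\le e$, where $e\ge r/2$, contributes
$\lec r^{-3}$ by \eqref{tail}.
\end{proof}

\begin{lemma}\label{equi}
For each $T>1$, the fields $\Phi f$ with $|f|\le\rho^{-2}$ are uniformly
equicontinuous on $\R^3\times[1,T]$.
\end{lemma}

\begin{proof}
Use \eqref{restart} with $t_0=1/2$. The first term is uniformly Lipschitz
on $\R^3\times[1,T]$, since $|\Phi f(1/2)|\lec1$. The second is the
space-time convolution of a function bounded by $2$ with
$\nb S\,1_{0<t<T}$. This kernel is in $L^1(\R^4)$ by \eqref{tail}, and
translation is continuous in $L^1$.
\end{proof}

We quote two classical facts.

\medskip\noindent
{\bf (E) Linear energy identity} (see e.g.\ \cite[Ch.~IV]{Sohr}). Let
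$a\in L^2(\R^3)$ be divergence free and $f\in L^2(\R^3\times(0,T))$. Then
$w=e^{t\De}a+\Phi f$ belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$ and solves
$\pd_tw-\De w=P\div f$, $w(0)=a$. The function $\norm{w}_2^2$ is
absolutely continuous, and
$\frac d{dt}\norm w_2^2+2\norm{\nb w}_2^2=-2\int f_{kj}\pd_kw_j\,dx$.

\medskip\noindent
{\bf (S) Smoothness of bounded mild solutions}
(\cite[Proposition 4.1]{KNSS}). Let $u$ be a bounded mild solution on
$\R^3\times(t_0,T)$ with $\norm{u(t_0)}_\infty\le A$. Then all derivatives
of $u$ are bounded on $\R^3\times(t',T)$ for each $t'>t_0$. Moreover, for
an absolute constant $\varepsilon_0>0$,
\[
\norm{\nb^ku(t_0+\tau)}_\infty\lec A\tau^{-k/2},\qquad
k=1,2,\quad 0<\tau\le\varepsilon_0A^{-2},\quad t_0+\tau<T .
\]

\section{A priori estimates for DSS solutions}

Let $X$ be the Banach space of continuous $\la$-DSS vector fields on
$\R^4_+$ with
\[
\norm u_X=\sup_{\R^4_+}\rho|u|=\sup_{\R^3\times[1,\la^2]}\rho|u|<\infty .
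\]
Throughout this section $u_0$ is $\la$-DSS and satisfies \eqref{data}. We
put $U=e^{t\De}u_0$, so $U\in X$ and $\norm U_X\lec M$ by \eqref{K1}. We
assume that $0\le\si\le1$ and that $u\in X$ solves
\begin{equation}\label{eq}
u=U-\si\Phi(u\ot u).
\end{equation}
These assumptions are preserved, with the same $M$, $\la$ and $\si$, by
\emph{every} scaling $u\mapsto u^{(\mu)}$. By \eqref{restart}, $\si u$ is
a bounded mild solution starting from any $t_0>0$. Hence the conclusions
of (S) hold for $u$; for $\si=0$ they are properties of the heat equation.
No constant below depends on $\si$ or on $\norm u_X$.

\begin{lemma}[An interval of boundedness]\label{window}
We have $\norm{u(t)}_{L^2+L^4}\lec M^3$ for $0<t\le4$. Moreover, there are
an absolute constant $c_0\in(0,\frac12)$ and a time $t_2\in[1,3]$ such
that, with $\de=c_0M^{-12}$,
\[
\norm{u(t)}_\infty\lec M^6\qquad(t_2\le t\le t_2+\de).
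\]
\end{lemma}

\begin{proof}
Write $u_0=a+b$ with $a=P(u_01_{|x|<M^4})$ and $b=P(u_01_{|x|\ge M^4})$.
Since $P$ is bounded on $L^2$ and $L^4$, \eqref{data} gives
$\norm a_2\lec M^3$ and $\norm b_4\lec1$. So $B=e^{t\De}b$ satisfies
$\norm B_4\lec1$ and $\norm B_\infty\lec t^{-3/8}$. As
$\norm{u(t)}_4^4\lec\norm u_X^4t^{-1/2}$ is integrable near $t=0$, we may
apply (E) to
\[
w=u-B=e^{t\De}a-\si\Phi(u\ot u).
\]
For a.e.\ $t$, $u(t)$ is bounded and divergence free and $w(t)\in H^1$, so
$\int(u\cdot\nb w)\cdot w=0$. Therefore
\[
\frac d{dt}\norm w_2^2+2\norm{\nb w}_2^2=2\si\int(u\cdot\nb w)\cdot B
\le\norm{\nb w}_2^2+2\norm B_\infty^2\norm w_2^2+2\norm B_4^4 .
\]
Since $t^{-3/4}$ is integrable on $(0,4)$, Gronwall's inequality gives
\[
\sup_{0<t\le4}\norm{w(t)}_2^2+\int_0^4\norm{\nb w}_2^2\,dt\lec M^6 .
\]
This proves the first claim. By Sobolev's inequality it also gives a time
$t_1\in[1,2]$ with
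$\norm{u(t_1)}_6\lec\norm{\nb w(t_1)}_2+\norm{B(t_1)}_6\lec M^3$.

Let $Y(\tau)=\sup_{0<s\le\tau}s^{1/4}\norm{u(t_1+s)}_\infty$. Since
$u\in X$, the function $Y$ is continuous and $Y(0+)=0$. By \eqref{restart}
and \eqref{tail},
\[
\norm{u(t_1+\tau)}_\infty\lec\tau^{-1/4}\norm{u(t_1)}_6
+Y(\tau)^2\int_0^\tau(\tau-s)^{-1/2}s^{-1/2}ds .
\]
Thus $Y(\tau)\le C_1M^3+C_1\tau^{1/4}Y(\tau)^2$ with an absolute constant
$C_1\ge1$. It follows that $Y$ cannot reach the value $2C_1M^3$ while
$\tau<(4C_1^2M^3)^{-4}$. Take $\de=\frac13(4C_1^2M^3)^{-4}$ and
$t_2=t_1+\de$. On $[t_2,t_2+\de]$ we get
$\norm{u(t)}_\infty\le2C_1M^3\de^{-1/4}\lec M^6$.
\end{proof}

We fix the constant in Theorem \ref{th1} as $c=c_0/9$.

\begin{lemma}[Boundedness]\label{bounded}
Suppose that {\rm(i)} $\la\le1+cM^{-12}$, or {\rm(ii)} $u$ is axisymmetric
without swirl. Then $|u|\le A/\sqrt t$ in $\R^4_+$, with $A=A(M)$.
\end{lemma}

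\begin{proof}
(i) Here $\la^2\le1+\de/3$, so $[t_2,\la^2t_2]\subset[t_2,t_2+\de]$. The
function $\sqrt t\,\norm{u(t)}_\infty$ is invariant under
$t\mapsto\la^2t$, so Lemma \ref{window} bounds it for all $t>0$.

(ii) By Lemma \ref{window} and (S), there is $t_3\in(t_2,4)$ with
$\norm{\nb u(t_3)}_\infty+\norm{\nb^2u(t_3)}_\infty\le C(M)$. The
vorticity is $\om=\curl u=\om^\theta e_\theta$. The function
$\om^\theta=\om_2(r,0,z,t)$ is smooth and odd in $r$. So
$\eta=\om^\theta/r$ is smooth and even in $r$, with
$\norm{\eta(t)}_\infty\lec\norm{\nb^2u(t)}_\infty$. The vorticity equation
reads
\[
(\pd_t+\si u\cdot\nb-\De)\om=\si\eta u^re_\theta,\qquad
\Big(\pd_t+\si u^r\pd_r+\si u^z\pd_z-\pd_r^2-\frac3r\pd_r-\pd_z^2\Big)\eta=0 .
\]
If $r$ is read as the radial variable of $\R^4$, the second equation is a
heat equation with bounded drift in $\R^5$. Both $\om$ and $\eta$ are
bounded for $t_3\le t\le4$, by (S). The maximum principle, applied first
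to $\eta$ and then to the Cartesian components of $\om$, gives
\[
\norm{\eta(t)}_\infty\le C(M),\qquad
\norm{\om(t)}_\infty\le C(M)\Big(1+\int_{t_3}^t\norm{u(s)}_\infty ds\Big),
\qquad t_3\le t\le4 .
\]
Since $-\De u=\curl\om$, we have
$u=e^\De u+\int_0^1\curl e^{s\De}\om\,ds$ at each fixed time. Hence
\[
\norm{u(t)}_\infty\lec\norm{u(t)}_{L^2+L^4}+\norm{\om(t)}_\infty .
\]
Lemma \ref{window} and Gronwall's inequality now give
$\norm{u(4)}_\infty\le C(M)$. Applied to $u^{(\mu)}$, this reads
$\mu\norm{u(4\mu^2)}_\infty\le C(M)$ for every $\mu>0$.
\end{proof}

The next lemma is the main step. It holds for every $\la$.

\begin{lemma}[Boundedness implies decay]\label{decay}
If $|u|\le A/\sqrt t$ in $\R^4_+$, then $\norm u_X\le C(M,A)$.
\end{lemma}

\begin{proof}
Consider the set
\[
E=\{(x,t)\in\R^4_+:\ |u(x,t)|\ge t^{-1/4}\rho^{-1/2}\}.
\]
It is invariant under $(x,t)\mapsto(\la x,\la^2t)$, and
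$\rho/\sqrt t\le\norm u_X^2$ on $E$. So $E\cap\{1\le t\le\la^2\}$ is
compact. If $E$ is not empty, $\rho/\sqrt t$ therefore attains a maximum
$R\ge1$ on $E$. If $E$ is empty, put $R=1$. In both cases
\begin{equation}\label{split}
|u|^2\le t^{-1/2}\rho^{-1}+A^2t^{-1}1_D,\qquad D=\{\rho\le R\sqrt t\}.
\end{equation}

We claim that $R\le C(M,A)$. We may assume that $E$ is not empty and,
after rescaling $u$, that the maximum is attained at a point $(x,1)$. Then
$\rho(x,1)=R$, and \eqref{eq}, \eqref{split} and \eqref{K1} give
\begin{equation}\label{touch}
R^{-1/2}\le|u(x,1)|\lec MR^{-1}+R^{-1}+A^2I[t^{-1}1_D](x,1).
\end{equation}
For $(y,s)\in D$ with $s<1$, the triangle inequality gives
\[
\rho(x-y,1-s)\ge R-R\sqrt s\ge R(1-s)/2 .
\]
For $s<\frac12$ we combine this with the bound $CR^3s^{3/2}$ for the
volume of the time slice of $D$. For $s>\frac12$ we combine it with
\eqref{tail}, writing $\tau=1-s$. The result is
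\[
I[t^{-1}1_D](x,1)\lec\int_0^{1/2}R^{-4}R^3s^{1/2}\,ds
+\int_0^1\frac{d\tau}{\max(R\tau,\sqrt\tau)}\lec\frac{\log2R}R .
\]
So \eqref{touch} becomes $R^{1/2}\lec M+A^2\log2R$, which proves the
claim.

On $D$ we have $t^{-1}\le Rt^{-1/2}\rho^{-1}$. Hence \eqref{split} gives
$|u|^2\le(1+A^2R)t^{-1/2}\rho^{-1}$ everywhere. By \eqref{eq} and
\eqref{K1}, $|u|\lec(M+A^2R)\rho^{-1}$.
\end{proof}

\begin{lemma}[Improved decay]\label{improved}
Let $\si=1$, $\norm u_X\le N$ and $v=u-U$. Then
$|v|\lec N^2\sqrt t\,\rho^{-2}$. If \eqref{data2} holds, then so does
\eqref{est2}, with $C=C(M,M',N)$.
\end{lemma}

\begin{proof}
The first claim is the second bound in \eqref{K1}. Now assume
\eqref{data2}, and let constants depend on $M,M',N$. Then
$u_0\in W^{1,1}_{loc}(\R^3)$, so \eqref{K1} gives
$|\nb U|=|e^{t\De}\nb u_0|\lec\rho^{-2}$.

Applying (S) from the time $t-\tau$, with $\tau$ a small fixed multiple of
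$t$, gives $|\nb^2u|\lec t^{-3/2}$. The heat flow $U$ obeys the same
bound, and hence so does $v$. Taylor's formula in $x$ with step
$h=t/(2\rho)\le\rho/2$ yields
\[
|\nb v|\lec h^{-1}\sqrt t\,\rho^{-2}+ht^{-3/2}\lec t^{-1/2}\rho^{-1}.
\]
Thus $|u||\nb u|\lec t^{-1/2}\rho^{-2}$. By \eqref{slice} we may then
differentiate $v=-\Phi(u\ot u)$ under the integral sign, which gives
\begin{equation}\label{grad}
|\nb v|\lec I[|u||\nb u|].
\end{equation}
By \eqref{K1} we get $|\nb v|\lec\rho^{-2}$, and so
$|u||\nb u|\lec\rho^{-3}$. Insert this in \eqref{grad} and in the formula
\[
v(t)=-\int_0^tS(t-s)*(u\cdot\nb u)(s)\,ds,
\]
which follows by integrating by parts at each fixed $s$. Then \eqref{K2}
gives $|\nb v|\lec\sqrt t\,\rho^{-3}$ and
$|v|\lec t\rho^{-3}\log(2\rho/\sqrt t)$. These bounds are equivalent to
\eqref{est2}.
\end{proof}

\section{Existence of large DSS solutions}

We prove Theorems \ref{th1} and \ref{th2} together. Schaefer's theorem
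\cite[Theorem 11.3]{GT} states that a continuous compact map $K$ of a
Banach space into itself has a fixed point, provided that the solutions of
$v=\si K(v)$, $0\le\si\le1$, form a bounded set. We take
\[
K(v)=-\Phi\big((U+v)\ot(U+v)\big),\qquad v\in X .
\]
For $u,\tilde u\in X$, the field $\Phi(u\ot\tilde u)$ is $\la$-DSS. It is
continuous by Lemma \ref{equi} and scaling, and \eqref{K1} gives
\begin{equation}\label{bilinear}
\rho\,|\Phi(u\ot\tilde u)|\lec\frac{\sqrt t}\rho\norm u_X\norm{\tilde u}_X
\le\norm u_X\norm{\tilde u}_X .
\end{equation}
So $K:X\to X$ is continuous. For $v$ in a bounded set, the fields $K(v)$
are equicontinuous on $\R^3\times[1,\la^2]$. By \eqref{bilinear},
$\rho|K(v)|\to0$ there as $|x|\to\infty$, uniformly in $v$. The
Arzel\`a-Ascoli theorem shows that $K$ is compact.

For Theorem \ref{th2} we replace $X$ by its closed subspace of fields that
are axisymmetric without swirl. These are exactly the fields with
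$u(Ox,t)=Ou(x,t)$ for all orthogonal matrices $O$ fixing $e_z$. Since
$e^{t\De}$ and $\Phi$ commute with orthogonal changes of variables, this
subspace contains $U$ and is preserved by $K$.

If $v=\si K(v)$, then $u=U+v$ solves \eqref{eq}. Lemmas \ref{bounded} and
\ref{decay} give $\norm u_X\le C(M)$, and so $\norm v_X\le C(M)$. Hence
$K$ has a fixed point $v$. The field $u=U+v$ is a $\la$-DSS mild solution
with $\norm u_X\le C(M)$; note that \eqref{bilinear} holds for all
measurable fields bounded by a multiple of $\rho^{-1}$. It is smooth by
(S). Lemma \ref{improved} gives the second bound in \eqref{est1}, and also
\eqref{est2} when \eqref{data2} holds.

It remains to check that $u$ is a local-Leray solution. For every finite
$T$ we have $u\in L^4(\R^3\times(0,T))$, and hence
$p=(-\De)^{-1}\pd_i\pd_j(u_iu_j)\in L^2(\R^3\times(0,T))$. By (E), the
pair $(u,p)$ solves the equations in \eqref{NS}, and $v(t)\to0$ in $L^2$
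as $t\to0$. Since $U(t)\to u_0$ in $L^2+L^4$, the data are attained in
$L^2_{loc}$. The bound $|u|\le C|x|^{-1}$ gives \eqref{LL2} and controls
the first term of \eqref{LL1}.

Since $u$ and $\nb p$ are smooth, the local energy inequality holds with
equality. In particular, let $\phi\ge0$ be a translate of a fixed spatial
cut-off function that equals $1$ on $B_R$. For $0<\varepsilon<R^2$,
\[
2\int_\varepsilon^{R^2}\!\!\int|\nb u|^2\phi\le\int|u(\varepsilon)|^2\phi
+\int_\varepsilon^{R^2}\!\!\int\Big(|u|^2\De\phi+(|u|^2+2p)\,u\cdot\nb\phi\Big).
\]
The right side is bounded independently of $\varepsilon$ and of the
translation, because $|u|\le C|x|^{-1}$, $u\in L^4$ and $p\in L^2$. This
controls the second term of \eqref{LL1} and completes the proof of both
theorems. \hfill$\square$

\end{document}
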